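# Fixed rings of Iwasawa algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woods computed the fixed ring of a quotient $kG/IkG$ of the Iwasawa algebra of a $p$-valuable group under conjugation. He also showed that an inner automorphism of $kG$ preserving $G$ comes from an element of $G$. We give short proofs of both theorems, in slightly stronger forms. Both rest on one lemma, which uses an orbit count and compactness to replace a fixed element by a single monomial.

## 1. Statements and context

Let $k$ be a finite field of characteristic $p$, or a complete discrete valuation ring with finite residue field of characteristic $p$. This is the standing hypothesis of [W, §1.4]. Section 5 removes the finiteness assumption. Let $\pi$ generate the maximal ideal of $k$, so that $\pi=0$ if $k$ is a field. Write $kG$ for the completed group ring of a pro-$p$ group $G$.

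Let $H$ be a closed normal subgroup of $G$. An ideal $I$ of $kH$ is *faithful* if $H\cap(1+I)=1$. It is *$G$-prime* if it is proper and stable under conjugation by $G$, and any two nonzero $G$-stable ideals of $kH/I$ have nonzero product.

**Theorem 1.** *Let $G$ be a $p$-valuable group, $\Gamma$ any subgroup, and $C=C_G(\Gamma)$. Let $H\le C$ be a closed normal subgroup of $G$, and let $I$ be a faithful $G$-prime ideal of $kH$. Then the fixed ring $(kG/IkG)^\Gamma$ of the conjugation action is the image of $kC$. In particular, if $H=C$, then*

$$(kG/IkG)^\Gamma=(kH+IkG)/IkG\cong kH/I .$$

**Theorem 2.** *Let $G$ be a countably based pro-$p$ group, for example a $p$-valuable group. If $u\in (kG)^\times$ satisfies $uGu^{-1}=G$, then conjugation by $u$ on $kG$ equals conjugation by some $g\in G$.*

### Previous results

The case $H=C$ of Theorem 1 is Woods's Theorem C in [W], an analogue of Roseblade's [R, Lemma 10]. Normality of $H$ is part of the setting there too, since it is needed to define "$G$-prime". The $p$-valuable case of Theorem 2 is Woods's Theorem A. Its hypothesis that the automorphism is inner appears in his abstract and proof. These are the two main results of [W], and I know of no other proofs of them.

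For finite $p$-groups, Theorem 2 is due to Coleman [C]. Ardakov [A1] described the invariants of profinite permutation modules for pro-$p$ groups in terms of finite orbit sums. Ardakov and Schneider [AS, §5] generalised this in characteristic $p$; see also [MS] for orbit sums over profinite groups.

These results on permutation modules handle $I=0$, but do not apply directly to general $I$. In the finite quotients of $kG/IkG$, the group $\Gamma$ permutes the natural basis only up to units. Woods therefore proceeds as follows:

1. He constructs a compatible family of transversals.
2. He develops a theory of twisted permutation modules and lifts orbits through the finite quotients.
3. He proves a density theorem by successive approximation, with a second approximation in characteristic zero.
4. He computes the invariants of a dense subring. This uses the $p$-valuability of $G/H$, Letzter's description of $G$-prime ideals, and Ardakov's theorem that $p$-valuable groups are orbitally sound.

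His Theorem A has a separate proof, by reduction to uniform groups and induction along the lower $p$-series.

### What is new

To show that a fixed element lies in a given subring, we do not approximate it. We show that a counterexample would produce a single monomial outside the subring that is fixed by a power of each element of $\Gamma$ (Lemma 3). This replaces steps 1–3, treats both characteristics together, and gives Theorem 2 immediately.

The three results quoted in step 4 are not used either. The one fact we need about $G$-prime ideals is proved from the definition (Lemma 4). The extra generality of Theorems 1 and 2 requires no extra argument.

The orbit count is Coleman's idea, and bounding orbit lengths before passing to a limit is Ardakov's [A1]. Passing from a fixed monomial to a central commutator follows Roseblade and Woods [W, §3.1]. The logarithm step in Lemma 4 is a linear version of the idea behind orbital soundness [A2, Proposition 5.9]. None of these results is assumed below.

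### Standard facts used

A $p$-valuable group $G$ is complete and of finite rank for some $p$-valuation $\omega$. Thus $\omega(x)=\infty$ exactly when $x=1$, and

$$\omega(xy^{-1})\ge\min\{\omega(x),\omega(y)\},\qquad \omega([x,y])\ge\omega(x)+\omega(y),$$

$$\omega(x^p)=\omega(x)+1,\qquad \omega(x)>\tfrac1{p-1}.$$

* **(F1)** Such a $G$ is a pro-$p$ group whose topology is defined by the subgroups $\{\omega\ge n\}$. Its closed abelian subgroups are free $\mathbb Z_p$-modules of finite rank [L, III.2].
* **(F2)** In such a group, $x^p=y^p$ implies $x=y$ [L, III.2.1.4].
* **(F3)** Let $T$ be an element of an ultrametric Banach $\mathbb Q_p$-algebra with $\|T-1\|<p^{-1/(p-1)}$. Then the usual power series converge and satisfy $\exp(\log T)=T$ and $\log(T^q)=q\log T$ for integers $q\ge1$ [B, II, §8].

We take $I$ to be closed, and read $IkG$ as the closed ideal generated by $I$. For $p$-valuable groups this convention changes nothing, since their completed group rings are Noetherian and all ideals are closed (see [L, III.2.3] and [A2, §6.2]).

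## 2. Finding a fixed monomial

In this section $G$ is a pro-$p$ group with open normal subgroups $N_1\ge N_2\ge\cdots$ having trivial intersection. Let $H$ be a closed normal subgroup and $I$ a closed $G$-stable ideal of $kH$. Put $R=kG/IkG$ and $A=kH/I$.

Let $I_n$ be the image of $I$ in $(k/\pi^n)[HN_n/N_n]$, and define finite rings

$$A_n=(k/\pi^n)[HN_n/N_n]\big/I_n,\qquad R_n=(k/\pi^n)[G/N_n]\big/(I_n).$$

Then $A=\varprojlim A_n$ and $R=\varprojlim R_n$.

A group ring is free over the group ring of a subgroup, with coset representatives $t$ as a basis. In this decomposition $(I_n)=\bigoplus_t I_nt$. Hence

$$R_n=\bigoplus_{t\in G/HN_n}A_nt. \tag{1}$$

In particular, $A$ is a subring of $R$. A *monomial* is an element $ag\in R$ with $a\in A$ and $g\in G$. The set of monomials is compact, being a continuous image of $A\times G$.

The group $G\times G$ acts on $R$ and on $R_n$ by $(x,y)\cdot r=xry^{-1}$. On $R_n$ it acts through a finite $p$-group. It permutes the summands of (1), since $x(A_nt)y^{-1}=A_nxty^{-1}$.

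**Lemma 3.** *Let $P\le G\times G$, and let $r\in R$ be fixed by $P$. Let $E$ be a $k$-module with $p^{e+1}E=0$, where $e\ge0$. Let $\lambda:R_m\to E$ be a $k$-linear map that is constant on $P$-orbits, and regard it also as a map on $R$ and on each $R_n$ with $n\ge m$.*

*If $\lambda(r)\ne0$, then there is a monomial $v$ such that*

$$\lambda(v)\neq0\qquad\text{and}\qquad s^{p^e}\cdot v=v\quad\text{for all }s\in P.$$

**Proof.** Fix $n\ge m$, and decompose the image of $r$ in $R_n$ according to (1). As $r$ is fixed, $P$ permutes its nonzero components. Grouping them into orbits $O$, with representatives $v_O$, gives

$$0\ne\lambda(r)=\sum_O|O|\,\lambda(v_O).$$

Choose $O$ with $|O|\lambda(v_O)\ne0$. Then $\lambda(v_O)\ne0$. Also $|O|\le p^e$, because $|O|$ is a power of $p$ and $p^{e+1}E=0$. The cycles of any $s\in P$ on $O$ have $p$-power length at most $p^e$, so $s^{p^e}$ fixes $v_O$.

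Since $v_O$ lifts to a monomial of $R$, the set

$$X_n=\{\text{monomials }v:\ \lambda(v)\ne0,\ \text{and } s^{p^e}\cdot v=v\text{ in }R_n\text{ for all }s\in P\}$$

is nonempty. Its defining conditions depend only on the image of $v$ in $R_n$, so it is closed in the compact set of monomials. Moreover $X_{n+1}\subseteq X_n$. Hence $\bigcap_nX_n$ is nonempty, and any of its elements has the required properties. ∎

**Proof of Theorem 2.** Take $H=1$ and $I=0$, so that $A=k$ and $R=kG$. Put $\sigma(x)=uxu^{-1}$. The subgroup $P=\{(\sigma(x),x):x\in G\}$ fixes $u$.

Let $\lambda:R_1\to k/\pi$ be the augmentation map. It is constant on $P$-orbits, and $\lambda(u)\ne0$ because $u$ is a unit. Lemma 3 with $e=0$ gives $a\in k^\times$ and $g\in G$ with

$$\sigma(x)\,ag\,x^{-1}=ag\qquad(x\in G).$$

Thus $\sigma(x)=gxg^{-1}$ for all $x\in G$. By linearity and continuity, conjugation by $u$ and conjugation by $g$ agree on $kG$. ∎

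## 3. Cancelling the coefficient

**Lemma 4.** *Let $G$ be $p$-valuable, $H$ a closed normal subgroup, and $I$ a faithful $G$-prime ideal of $kH$. Put $A=kH/I$. If $z\in Z(H)$ and $az=a$ for some nonzero $a\in A$, then $z=1$.*

**Proof.** By (F1), $Z=Z(H)$ is a lattice in the finite-dimensional space $W=\mathbb Q_p\otimes_{\mathbb Z_p}Z$, on which $G$ acts by conjugation. The image of $Z$ in $A$ is central.

For $a\in A$, let $D(a)=\{z\in Z:az=a\}$. This is a closed subgroup of $Z$, hence a $\mathbb Z_p$-submodule. Choose $a\neq0$ so that the span $V\subseteq W$ of $D(a)$ has the largest possible dimension. We must show that $V=0$.

*The stabiliser of $V$ in $G$ is open.* The conjugates of $a$ generate a nonzero $G$-stable ideal of $A$, and its square is nonzero by $G$-primeness. So there is $b\in A$ such that

$$a_g:=a\,b\,(gag^{-1})$$

is nonzero for some $g\in G$. By continuity, $a_g\ne0$ for all $g$ in a nonempty open set. Now $D(a_g)$ contains both $D(a)$ and $gD(a)g^{-1}$. So maximality forces $gV=V$ whenever $a_g\ne0$. A subgroup containing a nonempty open set is open.

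*The stabiliser is all of $G$.* The axioms for $\omega$ show that $\|z\|=p^{-\omega(z)}$ extends from $Z$ to an ultrametric $\mathbb Q_p$-norm on $W$. (Units of $\mathbb Z_p$ preserve it because the subgroups $\{\omega\ge\nu\}$ are closed.) Let $T$ be the operator on $W$ given by some $g\in G$. The commutator axiom yields

$$\|T-1\|\le p^{-\omega(g)}<p^{-1/(p-1)}.$$

Since the stabiliser has finite index, $T^q$ preserves $V$ for some $q\ge1$. The operators preserving $V$ form a closed subalgebra of $\operatorname{End}(W)$. By (F3), this subalgebra contains $T=\exp(q^{-1}\log T^q)$.

*The space $V$ is zero.* For large $j$, the lattice $L=p^j(V\cap Z)$ lies in $D(a)$. It is $G$-stable by the previous step. The central elements $z-1$, for $z\in L$, therefore generate a $G$-stable ideal $J$ of $A$. The annihilator of $J$ is a $G$-stable ideal containing $a\ne0$, so $J=0$ by $G$-primeness. Since $I$ is faithful, $L$ is trivial. As $L$ spans $V$, we get $V=0$. ∎

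## 4. Proof of Theorem 1

Use the notation of §2, and let $S$ be the image of $kC$ in $R$. It is a compact, hence closed, subring with $A\subseteq S\subseteq R^\Gamma$.

Suppose that $r\in R^\Gamma\setminus S$. Since $S$ is closed, there is $m$ such that the image of $r$ in $R_m$ lies outside the image $S_m$ of $S$. Let

$$\lambda:R_m\longrightarrow E=R_m/S_m$$

be the quotient map of $k$-modules. Then $\lambda(r)\neq0$ and $p^mE=0$.

The group $\Gamma\cap N_m$ acts trivially on $R_m$, so Lemma 3 applies to its diagonal copy $P\le G\times G$, with $e=m-1$. Put $q=p^{m-1}[G:N_m]$. Since $\gamma^{[G:N_m]}\in\Gamma\cap N_m$ for every $\gamma\in\Gamma$, we obtain

> a monomial $ag\notin S$ that commutes with $\gamma^q$ for every $\gamma\in\Gamma$.

In particular, $a\ne0$. Fix $\gamma\in\Gamma$ and put $z=\gamma^qg\gamma^{-q}g^{-1}$. As $\gamma^q$ commutes with both $a$ and $ag$, we have

$$az=a.$$

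For all large $n$, the image of $a$ in $R_n$ is therefore a nonzero element of $A_n\cap A_nz$. By (1), this forces $z\in HN_n$. Hence $z\in\bigcap_nHN_n=H$.

The normal subgroup $C_G(H)$ contains $\gamma^q$, so it also contains $z$. Thus $z\in Z(H)$, and Lemma 4 gives $z=1$.

This means $(g\gamma g^{-1})^q=\gamma^q$. Since $q$ is a power of $p$, (F2) gives $g\gamma g^{-1}=\gamma$. As $\gamma$ was arbitrary, $g\in C$, and so $ag\in S$. This contradiction proves that $R^\Gamma=S$. ∎

**Remark.** It matters that Lemma 3 counts orbits of components with their coefficients attached. When a basis is permuted only up to units, orbit sums of basis vectors need not span the invariants. For example, let $p$ be odd, and let a generator of $\mathbb Z/p$ act by $1+t$ on the free $\mathbb F_p[t]/(t^2)$-module with basis $v$. The orbit sum of $v$ is zero, but $tv$ is fixed. So the spanning statement [W, Lemma 4.3] does not hold in the generality in which it is stated. The proof above needs no such statement.

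## 5. Infinite residue fields

The introduction of [W] does not require the residue field to be finite. Both theorems do hold when $k$ is any field of characteristic $p$, or any complete discrete valuation ring of residue characteristic $p$.

The rings $R_n$ then have finite length over $k$. In place of compactness we use the Mittag-Leffler property of inverse sequences $(F_n)$ of finite-length modules. It says that $\varprojlim$ is exact on such sequences, and that for each $m$ the image of $\varprojlim F_n$ in $F_m$ equals the image of $F_n$ for all large $n$.

Exactness gives $R=\varprojlim R_n$, $A=\varprojlim A_n$ and $S=\varprojlim S_n$. In particular, $S$ is still closed. The only other use of the compactness of $k$ was the passage to the limit in Lemma 3, which we now carry out in two steps.

For $g\in G$ and $n\ge m$, let $F_n(g)$ be the $k$-module of elements of $A_ng$ fixed by all $s^{p^e}$ with $s\in P$. The orbit count in Lemma 3 is unchanged, and shows that

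$$Y_n=\{g\in G:\lambda(F_n(g))\ne0\}$$

is nonempty. Each $Y_n$ is a union of cosets of $N_n$, and $Y_{n+1}\subseteq Y_n$. Since $G$ is compact, some $g$ lies in every $Y_n$.

For this $g$, the Mittag-Leffler property shows that $\lambda$ is nonzero on $\varprojlim F_n(g)\subseteq Ag$. This proves Lemma 3 for these coefficient rings, and the remaining proofs apply verbatim.

## References

[A1] K. Ardakov, *The centre of completed group algebras of pro-$p$ groups*, Doc. Math. 9 (2004), 599–606.

[A2] K. Ardakov, *Prime ideals in nilpotent Iwasawa algebras*, Invent. Math. 190 (2012), 439–503.

[AS] K. Ardakov and P. Schneider, *The Bernstein center in natural characteristic*, arXiv:2105.06128.

[B] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 1–3*, Springer, 1989.

[C] D. B. Coleman, *On the modular group ring of a $p$-group*, Proc. Amer. Math. Soc. 15 (1964), 511–514.

[L] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965), 5–219.

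[MS] J. W. MacQuarrie and P. Symonds, *Blocks of profinite group algebras and the extended Brauer correspondence*, arXiv:2611.29667.

[R] J. E. Roseblade, *Prime ideals in group rings of polycyclic groups*, Proc. London Math. Soc. 36 (1978), 385–447.

[W] W. Woods, *The conjugation action in completed group rings*, arXiv:1903.03080. Numbering refers to the version containing Theorems A–E.
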